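\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Center foliations on the three-torus:\\ elementary proofs of disintegration and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Var\~ao proved that, for conservative partially hyperbolic Anosov diffeomorphisms of $\T^3$, the conditional measures of volume on center leaves can be singular without being atomic, and he described the singular and the atomic cases. We give a short proof of this theorem that uses no entropy, equilibrium states, Lyapunov exponents or Markov partitions. The examples are explicit shears of a linear map. The atomic case rests on the fact that two sets of integers of density greater than $1/2$ must meet. We also give direct proofs of his two accompanying results on smooth conjugacy.
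\end{abstract}

\section{Introduction and statements}

Consider a volume preserving partially hyperbolic diffeomorphism with a center foliation. One may ask:
\begin{itemize}
\item what do the conditional measures of volume on center leaves look like?
\item if they are regular, is the map smoothly conjugate to a model?
\end{itemize}
Near time-one maps of geodesic flows of negatively curved surfaces, Avila, Viana and Wilkinson \cite{AVW} found only two possibilities: the conditional measures are atomic, or they are Lebesgue and the map is rigid. Var\~ao \cite{Va} showed that the situation is different in the isotopy class of a hyperbolic automorphism of $\T^3$. Our purpose is to give a simpler proof of his main theorem, which follows. All diffeomorphisms are of class $C^{1+\alpha}$, and the definitions are in \S\ref{sec.prel}.

\begin{theo}[Var\~ao]\label{theo.main}
Among volume preserving partially hyperbolic Anosov diffeomorphisms of $\T^3$ the following holds.
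\begin{itemize}
\item[i)] Let $1<r\le\infty$. Every hyperbolic automorphism $A$ with real eigenvalues lies on an infinite-dimensional manifold of such $C^r$ diffeomorphisms, on an open and dense subset of which the disintegration of volume along center leaves is neither Lebesgue nor atomic.
\item[ii)] If the center foliation is not absolutely continuous, then the conditional measures are singular with respect to length.
\item[iii)] If the disintegration is atomic, then some set of full volume has exactly one point on each center leaf.
\item[iv)] The disintegration is atomic if and only if the center leaves form a measurable partition.
\end{itemize}
\end{theo}

The eigenvalues in i) have to be real, since otherwise no map $C^1$-close to $A$ has a center direction.

The proof in \cite{Va} uses equilibrium states, the perturbation of Lyapunov exponents of Baraviera and Bonatti \cite{BB}, Gogolev's criterion for absolute continuity \cite{Go}, the periodic data theorem of Gogolev and Guysinsky \cite{GG}, the Pesin--Sinai construction and Markov partitions. Ponce, Tahzibi and Var\~ao \cite{PTV} extended iii) beyond the Anosov case, again with Markov partitions. Viana and Yang \cite{VY} used partial entropy and Ledrappier--Young theory to obtain iii) for any expanding foliation, and to obtain examples as in i) that are stable under all conservative perturbations. We do not recover that stability.

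For i) we keep the plan of \cite{Va}, which is to transport the conditional measures of $A$ by a volume preserving conjugacy. Here the conjugacy is shown to preserve volume by a one-line computation with characters, and it is shown to be singular on center leaves by looking at a single fixed point. The latter is the bounded distortion argument familiar from expanding circle maps \cite{SS}; see \cite{SY} for a general theory of conjugacies along expanding foliations. That ergodicity is responsible for ii) was remarked by Gogolev \cite{Go}. Items iii) and iv) both come from Lemma \ref{lemma.majority}, a very simple form of the recurrence arguments used to count atoms, as in Ruelle and Wilkinson \cite{RW}.

The same shears give the second theorem of \cite{Va}.

\begin{theo}[Var\~ao]\label{theo.ac}
For $A$ and $r$ as above, there is an infinite-dimensional manifold through $A$ of volume preserving partially hyperbolic $C^r$ Anosov diffeomorphisms, on an open and dense subset of which the center foliation is absolutely continuous and the map is not $C^1$ conjugate to $A$.
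\end{theo}

For completeness we also prove the third, which was later strengthened in \cite{Va2}.

\begin{theo}[Var\~ao]\label{theo.rig}
Let $f$ be a volume preserving partially hyperbolic diffeomorphism of $\T^3$ homotopic to a hyperbolic automorphism $A$. Assume that its center foliation is $C^1$, with uniformly bounded holonomies inside center-stable and center-unstable leaves. Then $f$ is Anosov and $C^1$ conjugate to $A$.
\end{theo}

\textit{Organization of the paper.} Definitions and classical facts are collected in \S\ref{sec.prel}. The whole proof of Theorem \ref{theo.main} is in \S\ref{sec.nonac}. Theorems \ref{theo.ac} and \ref{theo.rig} are proved in \S\ref{sec.conj} and \S\ref{sec.rig}, which are not needed for the main theorem.

\section{Preliminaries}\label{sec.prel}

We write $m$ for the normalized volume and $|J|$ for the length of an arc $J$. The notation $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$. Maps and foliations have the same names as their lifts to $\R^3$.

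\subsection{Partially hyperbolic diffeomorphisms}

As in \cite{Va}, partial hyperbolicity is meant in the absolute sense. There is an invariant splitting $E^s\oplus E^c\oplus E^u$ into line bundles, with $E^s$ contracted, $E^u$ expanded, and the growth rates on $E^c$ separated by constants from those on $E^s$ and $E^u$. The bundles are H\"older continuous \cite{Pe}. On $\T^3$ there are invariant foliations $\F^s$, $\F^c$, $\F^u$, $\F^{cs}$, $\F^{cu}$ tangent to the corresponding bundles \cite{BBI}. We write $d^c$ for the distance along center leaves and $\F^c_R(x)$ for the closed $d^c$-ball of radius $R$ around $x$.

Such a map is Anosov when $E^c$ is uniformly expanded or uniformly contracted. A volume preserving $C^{1+\alpha}$ Anosov diffeomorphism is ergodic \cite{An,BP}.

\subsection{Decomposition of measure}

A partition is \textit{measurable} if there are a set $G$ of full volume and Borel sets $A_1,A_2,\dots$ such that each element of the partition coincides, inside $G$, with some $\bigcap_i B_i$, where $B_i\in\{A_i,A_i^c\}$. By Rokhlin's theorem, $m$ then decomposes in an essentially unique way as $\int m_P\,d\bar m(P)$. Here $m_P$ is a probability carried by the element $P$, and $\bar m$ is the quotient measure. We write $m_x=m_P$ for $x\in P$.

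This applies to the partition of a foliated box of $\F^c$ into plaques. The foliation is \textit{absolutely continuous} if, in every box, almost every $m_P$ is absolutely continuous with respect to the length measure $Leb_P$. This is in particular so when the disintegration is Lebesgue. The disintegration is \textit{singular} if, in every box, almost every $m_P$ is singular with respect to $Leb_P$. It is \textit{atomic} if, in every box, $m_x(\{x\})>0$ for almost every $x$.

\subsection{Linear maps and their perturbations}\label{sec.linear}

Let $A\in GL(3,\Z)$ be hyperbolic. Its characteristic polynomial has no root $\pm1$, so it is irreducible over $\mathbb Q$. Hence, for $k\in\Z^3\setminus\{0\}$, the integer vectors $k$, $A^Tk$, $(A^T)^2k$ are independent. In other words,
\begin{equation}\label{eq.irr}
k\cdot v=k\cdot Av=k\cdot A^2v=0\quad\Longrightarrow\quad v=0\qquad(v\in\R^3).
\end{equation}
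If the eigenvalues are real, their moduli are distinct: they are simple, and if two were opposite the third would be the integer $\operatorname{tr}A$. Passing to inverses if necessary, we assume that
$$|\lambda_1|<1<|\lambda_2|<|\lambda_3|.$$
Let $e_1,e_2,e_3$ be unit eigenvectors, and write $x=x_1e_1+x_2e_2+x_3e_3$.

Fix a small $C^1$-neighborhood $\mathcal U$ of $A$. Each $f\in\mathcal U$ is partially hyperbolic and Anosov, its center direction is close to $e_2$, and $1<\|Df|E^c\|<|\lambda_3|$ \cite{Pe}. In particular its center leaves in $\R^3$ are graphs over the whole $e_2$-axis. By structural stability \cite{KH} there is a homeomorphism
$$h=id+u,\qquad h\circ f=A\circ h,$$
where $u$ is small and $\Z^3$-periodic. We always use the lift of $f$ that is close to $A$.

\section{Non-absolute continuity}\label{sec.nonac}

In this section we prove Theorem \ref{theo.main}.

\subsection{Proof of item i)}\label{sec.i}

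\begin{prop}\label{prop.example}
Let $f\in\mathcal U$ preserve volume and satisfy $f(x)_1=\lambda_1x_1$ for all $x\in\R^3$. Suppose that $f$ has a fixed point $p$ with $\|Df(p)|E^c\|\ne|\lambda_2|$. Then there is a foliated box in which the conditional measures are singular and have no atoms.
\end{prop}

\begin{proof}
\textit{Claim 1: $h$ preserves volume.}

The first coordinate of $h\circ f=A\circ h$ reads $u_1\circ f=\lambda_1u_1$. As $u_1$ is bounded, it vanishes. Thus $A^{-n}u\to0$ uniformly as $n\to\infty$. For every nontrivial character $\chi$ of $\T^3$,
$$\int\chi\circ h\,dm=\int\chi\circ h\circ f^{-n}\,dm=\int\chi(A^{-n}x)\,\chi(A^{-n}u(x))\,dm(x)\longrightarrow0,$$
because $\chi\circ A^{-n}$ has integral zero. So $h_*m$ and $m$ have the same Fourier coefficients.

\medskip
\textit{Claim 2: $h$ maps center leaves onto lines parallel to $e_2$} (compare \cite{GG}).

Let $x,y\in\R^3$ be on one center leaf. Then $f^nx-f^ny$ is $o(|\lambda_3|^n)$ as $n\to+\infty$ and is bounded as $n\to-\infty$. Since $u$ is bounded, the same is true of $A^n(hx-hy)$. Hence $hx-hy$ is parallel to $e_2$. The image of the leaf is connected and unbounded in both directions, so it is a whole line.

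\medskip
Take a small parallelepiped with edges along $e_1,e_2,e_3$. By the two claims its preimage under $h$ is a foliated box, with conditional measures
\begin{equation}\label{eq.cond}
m_P(J)=|h(J)|/|h(P)|\qquad\text{for arcs }J\subset P.
\end{equation}
These have no atoms.

Let $\lambda=|\lambda_2|$ and $a_n(x)=\|Df^n(x)|E^c\|$. Let $J_n(x)$ be the center arc that $h$ maps to $h(x)+[-\lambda^{-n},\lambda^{-n}]e_2$.

\medskip
\textit{Claim 3: if the forward orbit of $x$ is dense, then $|h(J_n(x))|/|J_n(x)|$ has no finite nonzero limit.}

We have $f^n(J_n(x))=J_0(f^nx)$. This arc has length between $1$ and $3$, since $u$ is small and $E^c$ is close to $e_2$. Its backward iterates shrink exponentially and $\log a_1$ is H\"older, so $a_n(z)\asymp a_n(x)$ for $z\in J_n(x)$, uniformly in $n$. Therefore $a_n(x)\,|J_n(x)|\asymp1$, that is,
$$\frac{|h(J_n(x))|}{|J_n(x)|}\asymp\frac{a_n(x)}{\lambda^n}=:b_n .$$
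For any $N$, the ratio $b_{n+N}/b_n=a_N(f^nx)/\lambda^N$ is within a factor $2$ of $(a_1(p)/\lambda)^N$ whenever $f^nx$ is close enough to $p$. Since $a_1(p)\ne\lambda$, the sequence $\log b_n$ is unbounded. This proves the claim.

\medskip
By Lebesgue's differentiation theorem, $m_P(J_n(x))/|J_n(x)|$ has a finite nonzero limit at almost every point for the absolutely continuous part of $m_P$. By ergodicity, for almost every $P$, the measure $m_P$ is carried by points with dense forward orbit. So \eqref{eq.cond} and Claim 3 force the absolutely continuous part to vanish.
\end{proof}

It remains to exhibit such maps. Fix $k\in\Z^3\setminus\{0\}$ and a vector $v\ne0$ in the plane $\Pi=\langle e_2,e_3\rangle$ with $k\cdot v=0$. Since $A^2v$ is a linear combination of $v$ and $Av$, \eqref{eq.irr} gives $k\cdot Av\ne0$. For $g\in C^r(\R/\Z)$ with $g(0)=0$, put
\begin{equation}\label{eq.shear}
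\phi_g(x)=x+g(k\cdot x)\,v,\qquad f_g=A\circ\phi_g .
\end{equation}
The shear $\phi_g$ has inverse $\phi_{-g}$ and Jacobian $1+g'(k\cdot x)\,k\cdot v=1$. Both $f_g$ and $f_g^{-1}$ depend affinely and injectively on $g$. So the maps $f_g$ with $g$ small in the $C^1$ norm form an infinite-dimensional manifold of volume preserving diffeomorphisms in $\mathcal U$, passing through $A$. The same goes for their inverses near $A^{-1}$.

Each $f_g$ fixes $0$ and satisfies $f_g(x)_1=\lambda_1x_1$. The matrix $Df_g(0)$ has the eigenvalue $\lambda_1$ and the same determinant as $A$, while
\begin{equation}\label{eq.trace}
\operatorname{tr}Df_g(0)=\operatorname{tr}A+g'(0)\;k\cdot Av .
\end{equation}
Suppose that $g'(0)\ne0$, which is an open and dense condition. If the center eigenvalue of $Df_g(0)$ were $\lambda_2$, the remaining one would be $\lambda_3$, contradicting \eqref{eq.trace}. The center eigenvalue is close to $\lambda_2$, so its modulus is not $|\lambda_2|$ either. By Proposition \ref{prop.example}, the disintegration for $f_g$ is neither Lebesgue nor atomic. \hfill$\Box$

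\medskip
\textit{Remark.} The examples are also dense among all volume preserving $f\in\mathcal U$ with $f(x)_1=\lambda_1x_1$. Indeed, composing $f$ with a small shear centered at a fixed point $p$ changes the trace there by $g'(0)\,k\cdot Df(p)v$, which is nonzero for $f$ near $A$.

\subsection{Proof of item ii)}

For the rest of this section $f$ is any volume preserving partially hyperbolic Anosov diffeomorphism of $\T^3$.

\begin{lemma}\label{lemma.null}
If $\F^c$ is not absolutely continuous, then some Borel set of full volume has zero length in every center leaf.
\end{lemma}

\begin{proof}
Take a box $B$ in which absolute continuity fails, and let $\nu=\int Leb_P\,d\bar m(P)$. If $m|_B=\rho\,\nu$ for some density $\rho$, uniqueness of the disintegration would give $m_P=\rho\,Leb_P$ for almost every $P$. So there is a Borel set $N\subset B$ with $\nu(N)=0<m(N)$. Remove from $N$ the $\bar m$-null family of plaques in which it has positive length. A leaf contains only countably many plaques, so $N$ now has zero length in every leaf. The same holds for $\bigcup_{n\in\Z}f^n(N)$, and this set has full volume by ergodicity.
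\end{proof}

In any box, almost every $m_P$ is carried by this set and is therefore singular. \hfill$\Box$

\medskip
\textit{Remark.} The same reasoning applies to the set $N$ of atoms in a box, which is countable in every leaf. If it has positive volume, then the disintegration is atomic. Hence the examples of \S\ref{sec.i} are singular and free of atoms in every box.

\subsection{Proof of item iii)}

\begin{lemma}\label{lemma.majority}
Let $S$ be a Borel set with $m(S)>1/2$. Suppose that the distances $d^c(x,y)$, for distinct $x,y\in S$ on a common center leaf, are bounded away from zero or are bounded above. Then some Borel set $G$ of full volume meets each center leaf at most once.
\end{lemma}

\begin{proof}
Let $G$ be the set of points whose forward and backward orbits both visit $S$ with frequency $m(S)$. By Birkhoff's theorem $m(G)=1$. Suppose that $x\ne y$ are points of $G$ on one leaf. As $m(S)>1/2$, the points $f^nx$ and $f^ny$ lie in $S$ simultaneously for infinitely many $n>0$ and for infinitely many $n<0$. But $d^c(f^nx,f^ny)$ tends to $0$ in one direction of time and to $\infty$ in the other. This contradicts the hypothesis.
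\end{proof}

Assume that the disintegration is atomic. Choose finitely many boxes such that every sufficiently short center arc lies in a plaque of one of them. Let $S_\delta$ be the set of $x$ such that
$$m_x(\F^c_\delta(x))<2\,m_x(\{x\})$$
in each of these boxes that contains $x$. As $\delta\to0$, the left side decreases to $m_x(\{x\})$, which is positive almost everywhere. So $m(S_\delta)>1/2$ for small $\delta$.

If two distinct points $x,y\in S_\delta$ had $d^c(x,y)\le\delta$, they would lie in a common plaque $P$. Then $m_P(\{x\})+m_P(\{y\})$ would be smaller than both $2m_P(\{x\})$ and $2m_P(\{y\})$, which is impossible. Thus Lemma \ref{lemma.majority} applies and gives a set $G$. To obtain exactly one point on every leaf, add one point from each leaf that misses $G$. The added points lie in the null set $G^c$. \hfill$\Box$

\subsection{Proof of item iv)}

Suppose that the disintegration is atomic, and let $G$ be as above. Each leaf meets $G$ in one point or not at all. So a countable basis of the topology, together with the empty set, serves as the family $\{A_i\}$ in the definition of a measurable partition.

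Conversely, suppose that the leaves form a measurable partition, and let $m_x$ now denote the conditional probability on the whole leaf of $x$. Since $m_x(\F^c_R(x))\to1$ as $R\to\infty$, the set
$$S=\{x\;|\;m_x(\F^c_R(x))>1/2\}$$
has volume greater than $1/2$ for large $R$. If $x,y\in S$ are on one leaf, then $m_x=m_y$, so $\F^c_R(x)$ and $\F^c_R(y)$ intersect and $d^c(x,y)\le2R$. Lemma \ref{lemma.majority} gives a set $G$ of full volume with at most one point per leaf. In any box almost every $m_P$ is carried by $G$, so it is a Dirac mass. \hfill$\Box$

\medskip
This completes the proof of Theorem \ref{theo.main}.

\section{Conjugacy}\label{sec.conj}

We prove Theorem \ref{theo.ac} with the family \eqref{eq.shear}, now taking $v$ in the plane $\langle e_1,e_2\rangle$. As before $k\cdot Av\ne0$. If $g'(0)\neq0$, then by \eqref{eq.trace} the matrix $Df_g(0)$ is not similar to $A$, so $f_g$ is not $C^1$ conjugate to $A$.

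The derivative of $f_g$ multiplies the third coordinate of every vector by $\lambda_3$, whereas center vectors grow more slowly. Hence $x_3$ is constant on center leaves. Let $\Psi(x)$ be the point with second coordinate $x_2$ on the center leaf through $x_1e_1+x_3e_3$. Then $\Psi$ is a homeomorphism of $\R^3$ that preserves $x_2$ and $x_3$ and maps lines parallel to $e_2$ to center leaves.

For fixed $x_2$ and $x_3$, the map $x_1\mapsto\Psi(x)$ is a holonomy, between two lines parallel to $e_1$, of the two-dimensional unstable foliation of the Anosov map $f_g$. Such holonomies take null sets to null sets \cite{An,BP}. By Fubini's theorem, so does $\Psi$.

If a Borel set $N$ has zero length in every center leaf, then $\Psi^{-1}(N)$ has zero length in every line parallel to $e_2$. So $\Psi^{-1}(N)$ is null, and hence $N$ is null. By Lemma \ref{lemma.null}, the center foliation is absolutely continuous. \hfill$\Box$

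\section{Rigidity}\label{sec.rig}

Let $f$ be as in Theorem \ref{theo.rig}. We work in $\R^3$. The hypothesis says that center holonomies between unstable leaves in one leaf of $\F^{cu}$, and between stable leaves in one leaf of $\F^{cs}$, have derivative bounded by a single constant $K$. Their inverses, being holonomies too, satisfy the same bound.

By Franks \cite{Fr} there is a continuous surjection $h$, with $h-id$ periodic, such that $h\circ f=A\circ h$. It is a homeomorphism when $f$ is Anosov \cite{Fr,Ma}. We use the following facts, valid for every partially hyperbolic $f$ homotopic to $A$.
\begin{itemize}
\item[(a)] The eigenvalues of $A$ are real, and leaf distance in $\F^s$ and $\F^u$ is comparable to Euclidean distance \cite{BBI,Ha}.
\item[(b)] Inside a leaf of $\F^{cu}$, each center leaf meets each unstable leaf exactly once. The same holds for $\F^{cs}$ and stable leaves \cite{Ha}.
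\item[(c)] The map $h$ takes center leaves onto lines parallel to $e_2$, and each fiber of $h$ lies in one center leaf \cite{Ur}.
\end{itemize}
We keep the conventions of \S\ref{sec.linear}, and write $E^i$, $\F^i$ with $i=1,2,3$ in place of $s,c,u$. By \eqref{eq.irr}, no nonzero integer vector is orthogonal to $e_i$. So the linear flow on $\T^3$ in the direction $e_i$ is minimal and uniquely ergodic.

\begin{lemma}\label{lemma.rates}
For $i=1,2,3$ we have $\|Df^n(x)|E^i\|\asymp|\lambda_i|^n$, uniformly in $x$ and $n\geq0$.
\end{lemma}

\begin{proof}
The closure in $\T^3$ of a center leaf is a union of center leaves. Its image under $h$ is closed and contains a dense line, so the closure meets every fiber of $h$. By (c), every center leaf is therefore dense.

Let $c_n(x)=\|Df^n(x)|E^u\|$. Since $f^n$ takes center holonomies to center holonomies, the chain rule gives $c_n(y)\le K^2c_n(x)$ for $x,y$ on one center leaf. By density and continuity this holds for all $x,y$.

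Fix an unstable arc $I$ with endpoints $x\ne y$. By (a), for every $z$,
$$c_n(z)\asymp|f^n(I)|\asymp\|f^nx-f^ny\|=\|A^n(hx-hy)\|+O(1).$$
The vector $hx-hy$ lies in $\langle e_2,e_3\rangle$, because its backward orbit is bounded. By (b) and (c) it is not a multiple of $e_2$. Hence $c_n\asymp|\lambda_3|^n$.

The same argument for $f^{-1}$ treats $E^s$; there $hx-hy$ is a nonzero multiple of $e_1$. Since $f$ preserves volume, the product of the three norms is $\asymp1=|\lambda_1\lambda_2\lambda_3|^n$, which settles $E^c$.
\end{proof}

Thus $f$ is Anosov, $h$ has an inverse $\psi$, and $f$ is transitive. By Lemma \ref{lemma.rates}, the H\"older function $\log\|Df|E^i\|-\log|\lambda_i|$ has zero sum over every periodic orbit. By Liv\v sic's theorem \cite{KH} it is a continuous coboundary. So $E^i$ carries a continuous norm that $Df$ multiplies by exactly $|\lambda_i|$. Let $\ell$ denote length in this norm.

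\begin{lemma}\label{lemma.affine}
If $\psi$ maps lines parallel to $e_i$ onto leaves of $\F^i$, then the partial derivative $\partial_i\psi$ exists, is continuous, and spans $E^i$.
\end{lemma}

\begin{proof}
Let $L(y,T)=\ell(\psi(y+[0,T]e_i))$. It is continuous and periodic in $y$, and additivity of length gives
$$L(y,T)=\int_0^TL(y+te_i,1)\,dt+O(1).$$
By unique ergodicity, $L(y,T)/T$ tends uniformly to a constant $\kappa>0$ as $T\to\infty$. On the other hand, for segments $J$ parallel to $e_i$, the ratio $\ell(\psi(J))/|J|$ does not change when $J$ is replaced by $A^n(J)$, which can be made arbitrarily long. So this ratio always equals $\kappa$. Thus $t\mapsto\psi(y+te_i)$ runs along a leaf with constant speed $\kappa$, in a direction that depends continuously on $y$.
\end{proof}

\textit{Proof of Theorem \ref{theo.rig}.} Lemma \ref{lemma.affine} applies to $i=1$, since conjugacies preserve stable manifolds, and to $i=2$ by (c). To reach $i=3$ we follow an idea of Gogolev and Guysinsky \cite{GG}. For $w\in\R^3$ let
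$$Y_w=\{y\in\R^3\;|\;\psi(y+w)\in\F^u(\psi(y))\}.$$
This set is $\Z^3$-invariant, and it is closed by (a).

Let $y\in Y_w$ and $t\in\R$. By (b), the unstable leaf of $\psi(y+te_2)$ contains $\psi(y+w+t'e_2)$ for some $t'$. As $\partial_2\psi$ is uniformly continuous, we have, as $n\to\infty$,
\begin{align*}
f^{-n}\psi(y+te_2)-f^{-n}\psi(y)&=\lambda_2^{-n}\big(t\,\partial_2\psi(A^{-n}y)+o(1)\big),\\
f^{-n}\psi(y+w+t'e_2)-f^{-n}\psi(y+w)&=\lambda_2^{-n}\big(t'\,\partial_2\psi(A^{-n}y)+o(1)\big).
\end{align*}
In the second line we used $A^{-n}w\to0$, which holds because $y\in Y_w$. The left sides differ by $O(|\lambda_3|^{-n})$, by Lemma \ref{lemma.rates}. Hence $t'=t$, so $Y_w$ is invariant under translation along $e_2$. By minimality, $Y_w$ is either empty or all of $\R^3$.

Consequently $\Gamma=\{w\;|\;Y_w=\R^3\}$ is a subgroup of $\R^3$, and the images of the unstable leaves under $h$ are its cosets. By (a), $\Gamma$ is closed and homeomorphic to $\R$, so it is a line. It is $A$-invariant. As seen in the proof of Lemma \ref{lemma.rates}, it lies in $\langle e_2,e_3\rangle$ and is not $\R e_2$. So $\Gamma=\R e_3$, and Lemma \ref{lemma.affine} applies to $i=3$ as well.

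The homeomorphism $\psi$ therefore has three continuous and linearly independent partial derivatives. It is a $C^1$ diffeomorphism conjugating $A$ to $f$. \hfill$\Box$

\end{document}
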